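# Block Decompositions for Constrained Topological Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study constrained topological sorting: does a labeled acyclic graph have a topological sort that spells a word of a fixed regular language? We show that the problem is in NL for all group languages, for all languages recognized by monoids in the variety DS, and for their unions and products. This answers two questions of Amarilli and Paperman and completes their classification: over a fixed finite monoid, the problem is in NL if the monoid belongs to DS, and NP-complete otherwise. The proof carries the block decomposition of context-bounded analysis over to topological sorts. It also shows that the closure of a group language under any partial commutation is regular, which answers a question of Cano, Guaiana, and Pin.

## 1 Introduction

Constrained topological sorting (CTS) asks whether the vertices of a labeled directed acyclic graph (DAG) can be ordered, respecting the edges, so that the labels form a word in a given regular language. It arises in scheduling, where edges are precedence constraints, and in verification, where the DAG is a concurrent execution and the language describes an error. Amarilli and Paperman [2] initiated the study of its complexity for fixed languages. They showed that the problem is NP-hard for $(ab)^*$ and in NL for finite unions of languages $A_0^*a_1A_1^*\cdots a_nA_n^*$.

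To obtain a classification, they fixed a finite monoid rather than a single language. For aperiodic monoids, they proved a dichotomy between NL and NP-completeness. For general monoids, they proved NP-hardness outside the variety DS. Their upper bound covers the smaller variety DO, which contains the groups, and only DAGs that are disjoint unions of paths. Two questions were left open. Is the problem tractable for groups on arbitrary DAGs? And what happens between DO and DS, even on disjoint paths?

We answer both. Our main result puts CTS in NL, on arbitrary DAGs, for a decidable class of languages that we call tolerant. The class contains every language recognized by a monoid in DS and is closed under union, intersection, and concatenation. Hence DS is the exact border of tractability for monoids, unless P = NP.

The approach comes from the work of Meyer, Muskalla, and Zetzsche on bounded context switching [15]. They cut a computation into blocks whose number is independent of its length, and then guess a short test that describes the blocks and can be checked with finite automata. We follow this plan, but have to supply both steps anew. In [15], the number of blocks is derived from a bound on the context switches that is part of the input. We have no such bound and derive one from the language. Moreover, our blocks are scattered sets of vertices, of which there are exponentially many. We show that they can be recovered greedily from a constant number of positions.

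The decomposition also settles a question about Mazurkiewicz traces. Cano, Guaiana, and Pin [5] asked whether the closure of a group language under a partial commutation is always regular. We prove that it is. In fact, the tolerant languages are effectively closed under all semi-commutations.

**Related Work.** The closest algorithmic result is the NL bound of [2] for group languages on disjoint paths. It distinguishes rare from frequent letters and relies on an insertion lemma proved with Ramsey's theorem. Our exchange lemma is a Ramsey argument in the same spirit, but we need no analysis of large antichains. The hardness outside DS is due to [2] and goes back to work on shuffles [20]. We are not aware of later progress on the two questions above.

Regularity of the closure of a regular language under partial commutation is undecidable in general [18], so one looks for classes where it is guaranteed. Closure under semi-commutations is known for finite unions of the languages $A_0^*a_1A_1^*\cdots a_nA_n^*$ [4], and for unions of products of commutative languages [7]; see also [9]. Cano, Guaiana, and Pin [5] treat group languages under a restricted family of partial commutations, which leaves out the path on four vertices. Hoffmann [11] bounds the state complexity for total commutation. The classes of [4, 7] and the unions of products of group languages are all tolerant.

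The idea that boundedly many pieces imply a regular closure is Hashiguchi's rank criterion [10], refined in [14]. Running one copy of an automaton per block is familiar from sequentialization [13]. In predictive monitoring, Ang and Mathur [3] give constant-space algorithms for pattern languages, and Farzan and Mathur [8] study reorderings made of a bounded number of subsequences as an under-approximation. For tolerant languages, we show that such a bound loses no topological sorts that matter. Our free use of blocks as single units is inspired by [15], but no theorem of that paper is needed as a black box.

## 2 Labeled DAGs and Finite Monoids

We write $[k]=\{1,\dots,k\}$, and $\mathrm{alph}(w)$ for the set of letters in a word $w$.

**Labeled DAGs.** A *DAG over* a finite alphabet $A$ is an acyclic graph $G=(V,E,\lambda)$ with a labeling $\lambda\colon V\to A$. A *sort* of $G$ is an enumeration $v_1\cdots v_n$ of $V$ in which every edge points forward. It *spells* the word $\lambda(v_1)\cdots\lambda(v_n)$. We call $G$ *ordered* if $V=[n]$ and $u<v$ for all edges $(u,v)$.

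**Finite Monoids.** A finite monoid $M$ *recognizes* $K\subseteq A^*$ if there is a morphism $\pi\colon A^*\to M$ such that $\pi(w)$ determines whether $w\in K$. A *group language* is one recognized by a finite group. We call $\omega\ge1$ an *exponent* of $K$ if $K$ is recognized by a finite monoid in which all $\omega$-th powers are idempotent. For example, $|M|!$ is an exponent. Multiples of exponents are exponents, so finitely many regular languages always have a common one.

Elements $x,y\in M$ are $\mathcal J$-equivalent if $MxM=MyM$. A $\mathcal J$-class is *regular* if it contains an idempotent. The monoid belongs to DS if each regular $\mathcal J$-class is closed under multiplication. All finite groups and all finite commutative monoids do. We need two standard facts [1], which we prove in Appendix A.

**Lemma 2.1.** *Let $M$ be a finite monoid in which all $\omega$-th powers are idempotent.*

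1. *Suppose $M\in\mathrm{DS}$. If $e$ is idempotent and $h$ is a product of elements $x$ with $e\in MxM$, then $(ehe)^\omega=e$.*
2. *If $M\notin\mathrm{DS}$, there are $s,t\in M$ with $tst=t$ and $t\notin Mt^2M$.*

**Semi-Commutations.** A *semi-commutation* is an irreflexive relation $\theta\subseteq A\times A$. It allows the rewriting steps $xaby\to xbay$ for $(a,b)\in\theta$. The *closure* $\theta^*(K)$ is the set of words reachable from $K$. If $\theta$ is symmetric, it is a *partial commutation*.

**Examples.**

(a) A disjoint union of paths models independent threads. Its sorts are their interleavings.

(b) Given $\theta$ and $w=a_1\cdots a_n$, let $G_w$ be the ordered DAG with labels $\lambda(i)=a_i$ and an edge $(i,j)$ whenever $i<j$ and $(a_j,a_i)\notin\theta$. For a partial commutation, this is the dependence graph of the trace of $w$.

## 3 Constrained Topological Sorting

For a fixed regular language $K\subseteq A^*$, we consider the following problem.

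> **Constrained topological sorting,** $\mathrm{CTS}(K)$
> **Given:** A DAG $G$ over $A$.
> **Question:** Does some sort of $G$ spell a word in $K$?

The language $(ab)^*$ is hard because one misplaced letter ruins a word for good. We consider languages in which a disturbance of a long repetition is harmless, provided it uses no new letters and is itself repeated suitably often.

**Definition 3.1.** A regular language $K$ with exponent $\omega$ is *tolerant* if, for all words $p,q,u,z$ with $\mathrm{alph}(z)\subseteq\mathrm{alph}(u)$,
$$p\,u^\omega q\in K\quad\text{implies}\quad p\,(u^\omega z\,u^\omega)^\omega q\in K .$$

The choice of exponent does not matter: given exponents $\omega$ and $\omega'$, both versions of the condition are equivalent to the one for $\omega\omega'$. The condition is a one-sided form of Lemma 2.1(1). Similar inequalities describe polynomial closures [16] and the positive variety studied in [6].

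**Lemma 3.2.** *Tolerance is decidable. Every language recognized by a monoid in* DS *is tolerant. Tolerant languages are closed under union, intersection, concatenation, and images under letter-to-letter morphisms.*

The proof is in Appendix B. We can now state the main theorem.

**Theorem 3.3.** *If $K$ is tolerant, then $\mathrm{CTS}(K)$ is in* NL. *In particular, this holds for all group languages.*

The proof has two steps. In Section 4, we number the vertices along an arbitrary sort and show that it suffices to consider sorts made of a constant number of increasing blocks. In Section 5, we show that one may further assume every vertex to lie in the earliest block allowed by a test of logarithmic size. The algorithm tries all tests.

## 4 Block Decomposition

**Definition 4.1.** The *blocks* of a sort of an ordered DAG are its maximal increasing factors.

For instance, the sort $2\,4\,1\,3\,5$ has the blocks $2\,4$ and $1\,3\,5$.

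**Theorem 4.2.** *For every tolerant language $K$, one can compute a number $k$ with the following property. If an ordered DAG has a sort that spells a word in $K$, then it has such a sort with at most $k$ blocks.*

The bound depends on neither the size nor the width of the DAG. In Example (a), number the vertices thread by thread. A block is then one round of a round-robin schedule. So $k$ rounds suffice for any number $t$ of threads, and these take fewer than $kt$ context switches in the sense of [17].

**Exchanging Factors.** Suppose we propose a replacement for each factor of a long word in $K$. A single replacement may leave the language. The next lemma shows that some non-empty set of them can be carried out together.

**Lemma 4.3 (Exchange).** *For every tolerant language $K$, one can compute a number $N$ with the following property. Let $w=w_1\cdots w_N\in K$. For $0\le i<j\le N$, let $w_{i,j}=w_{i+1}\cdots w_j$, and let $z_{i,j}$ be a word with $\mathrm{alph}(z_{i,j})\subseteq\mathrm{alph}(w_{i,j})$. Then there is a non-empty set of pairwise disjoint intervals $(i,j]$ such that replacing each corresponding factor $w_{i,j}$ by $z_{i,j}$ turns $w$ into a word of $K$.*

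*Proof.* Let $\pi\colon A^*\to M$ recognize $K$, and let $\omega=|M|!$. By Ramsey's theorem, we can compute $N$ such that every coloring of the pairs from $\{0,\dots,N\}$ with $|M|^2$ colors has a monochromatic set of size $3\omega+1$.

Give the pair $i<j$ the color $(\pi(w_{i,j}),\pi(z_{i,j}))$. Let $i_0<\dots<i_{3\omega}$ be monochromatic with color $(g,h)$. Since $w_{i_0,i_1}w_{i_1,i_2}=w_{i_0,i_2}$, the element $g$ is idempotent. Write
$$w=p\;u_1\cdots u_{3\omega}\;q,\qquad u_r=w_{i_{r-1},i_r},$$
and put $u=u_1$ and $z=z_{i_0,i_1}$. Then $\pi(w)=\pi(p)\,g\,\pi(q)=\pi(pu^\omega q)$, so $pu^\omega q\in K$. Tolerance gives $p(u^\omega zu^\omega)^\omega q\in K$.

Now replace $u_2,u_5,\dots,u_{3\omega-1}$ by the words proposed for them. The image of the result is
$$\pi(p)\,(ghg)^\omega\,\pi(q)=\pi\bigl(p(u^\omega zu^\omega)^\omega q\bigr).$$
Hence the result is in $K$. ∎

**Bounding the Number of Blocks.** An *inversion* of a sort is a pair $u<v$ such that $v$ is listed before $u$. Suppose we rearrange a factor of a sort into increasing order. The result is again a sort: edges inside the factor point forward because the DAG is ordered, and all other pairs keep their relative position. For the same reason, no inversion is created. If the factor was not increasing, at least one inversion disappears.

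*Proof of Theorem 4.2.* Take $N$ from Lemma 4.3 and let $k=2N$. Among the sorts that spell a word in $K$, choose $\sigma$ with the fewest inversions. Assume that $\sigma$ has more than $k$ blocks. Then we can write $\sigma=\sigma_1\cdots\sigma_N$, where no $\sigma_i$ is increasing.

Let $w_i$ be the word spelled by $\sigma_i$. Let $z_{i,j}$ be the word spelled by the increasing rearrangement of $\sigma_{i+1}\cdots\sigma_j$. It is a permutation of $w_{i,j}$, so Lemma 4.3 applies. It yields a non-empty set of disjoint factors of $\sigma$ that we can rearrange while staying in $K$. The resulting sort has fewer inversions, a contradiction. ∎

## 5 Decision Procedure

Fix a tolerant language $K$, recognized by $\pi\colon A^*\to M$, and the number $k$ from Theorem 4.2. Let $G=([n],E,\lambda)$ be an ordered DAG. Since each vertex chooses its block, there may still be exponentially many candidate sorts. We reduce them to polynomially many.

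**Representing Sorts by Levels.** A *level map* is a function $f\colon[n]\to[k]$ with $f(u)\le f(v)$ for all edges $(u,v)$. It induces the sort that lists the vertices of level $1$ in increasing order, then those of level $2$, and so on. Every sort with at most $k$ blocks arises in this way: map each vertex to the number of its block.

We encode $f$ by the word
$$w_f=(\lambda(1),f(1))\cdots(\lambda(n),f(n))$$
over $A\times[k]$. For a word $w$ over this alphabet, let $w|_j\in A^*$ consist of the first components of the letters of level $j$. Define
$$K^{(k)}=\{\,w \mid w|_1\,w|_2\cdots w|_k\in K\,\}.$$
The sort induced by $f$ spells a word in $K$ if and only if $w_f\in K^{(k)}$. In this case, we call $f$ a *solution*. By Theorem 4.2, $G$ is a positive instance if and only if it has a solution.

**Lemma 5.1.** *The language $K^{(k)}$ is tolerant.*

*Proof.* It is recognized by $M^k$ via $w\mapsto(\pi(w|_1),\dots,\pi(w|_k))$. So $\omega=|M|!$ is an exponent of both $K$ and $K^{(k)}$. Let $pu^\omega q\in K^{(k)}$ and $\mathrm{alph}(z)\subseteq\mathrm{alph}(u)$. Then $K$ contains the product of the words $p|_j\,(u|_j)^\omega\,q|_j$ for $j=1,\dots,k$. We have $\mathrm{alph}(z|_j)\subseteq\mathrm{alph}(u|_j)$ for each $j$. Applying the tolerance of $K$ once per level gives $p(u^\omega zu^\omega)^\omega q\in K^{(k)}$. ∎

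**Describing Solutions by Tests.** A test says which labels may use which levels, and may change this a bounded number of times along $1,\dots,n$.

**Definition 5.2.** An *$\ell$-test* $T$ is a partition of $[n]$ into at most $\ell$ intervals, together with a set $C_I\subseteq A\times[k]$ for each interval $I$. It defines a map $f_T\colon[n]\to[k+1]$ by induction on the vertices. For $v\in I$, the value $f_T(v)$ is the least $j$ such that
$$(\lambda(v),j)\in C_I\qquad\text{and}\qquad j\ge f_T(u)\ \text{ for all edges }(u,v).$$
If there is no such $j$, then $f_T(v)=k+1$. The test *succeeds* if $f_T$ avoids the value $k+1$ and $w_{f_T}\in K^{(k)}$.

**Proposition 5.3.** *There is a number $\ell$, depending only on $K$, such that an ordered DAG has a solution if and only if some $\ell$-test succeeds.*

*Proof.* If $T$ succeeds, then $f_T$ is a solution. For the converse, let $N$ be the constant of Lemma 4.3 for $K^{(k)}$, and put $\ell=2N$. Choose a solution $f$ that minimizes $\sum_v f(v)$.

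We say that $v$ *can drop to* level $j\in[k]$ if $j<f(v)$ and $f(u)\le j$ for all edges $(u,v)$. Drops do not interfere with each other. Indeed, let $f'$ arise from $f$ by dropping any set of vertices in this way. For each edge $(u,v)$, we have $f'(u)\le f(u)\le f'(v)$, whether or not $v$ was dropped. So $f'$ is a level map.

Call an interval of $[n]$ *loose* if it contains a vertex $v$ that can drop to some level $j$, as well as a vertex $v'$ with $\lambda(v')=\lambda(v)$ and $f(v')=j$. An interval that contains a loose interval is loose. A singleton is never loose.

We claim that there are no $N$ pairwise disjoint loose intervals. Otherwise, we can enlarge them to a partition of $[n]$ into $N$ loose intervals. Let $w_f=w_1\cdots w_N$ be the corresponding factorization. Every factor $w_{i,j}$ belongs to a loose interval. Let $z_{i,j}$ arise from it by performing one drop that witnesses this. The new letter already occurs in $w_{i,j}$, at the vertex $v'$. Hence $\mathrm{alph}(z_{i,j})\subseteq\mathrm{alph}(w_{i,j})$. By Lemma 4.3, some non-empty set of these drops leads to a word $w_{f'}\in K^{(k)}$. Then $f'$ is a solution with a smaller sum. This contradiction proves the claim.

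We now construct the test. Starting from $[n]$, repeatedly cut off the shortest loose prefix, as long as there is one. By the claim, this happens at most $N-1$ times, and what remains is not loose. Split each removed prefix into its last vertex and the rest. Neither part is loose. Discarding empty parts, we have partitioned $[n]$ into at most $2N-1$ intervals, none of which is loose. For each of them, set
$$C_I=\{(\lambda(v),f(v))\mid v\in I\}.$$

Let $T$ be this test. We show $f_T(v)=f(v)$ by induction on $v$. Let $v\in I$. By induction, $f_T$ and $f$ agree on the predecessors of $v$. So $j=f(v)$ satisfies both conditions of Definition 5.2. If a smaller $j$ satisfied them, then $v$ could drop to $j$, and $(\lambda(v),j)$ would occur in $I$. This would make $I$ loose. Thus $f_T=f$, and $T$ succeeds. ∎

**Evaluating a Test.** For fixed $K$, an $\ell$-test can be stored in $O(\log n)$ bits. We cannot store $f_T$, but we can recompute its values.

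**Lemma 5.4.** *Given $G$, an $\ell$-test $T$, a vertex $v$, and $j\in[k+1]$, one can decide in* NL *whether $f_T(v)\ge j$.*

*Proof.* For $v\in I$ and $i\in[k+1]$, let $r_v(i)$ be the least $i'\ge i$ with $(\lambda(v),i')\in C_I$ or $i'=k+1$. The function $r_v$ is monotone. Hence $f_T(v)$ is the maximum of $r_v(1)$ and the values $r_v(f_T(u))$ for the edges $(u,v)$. By induction, $f_T(v)$ is the maximum of
$$r_{v_m}(\cdots r_{v_2}(r_{v_1}(1))\cdots)$$
over all paths $v_1,\dots,v_m=v$ with $m\ge1$. We guess such a path, storing only the current vertex and the current value. ∎

*Proof of Theorem 3.3.* Since NL is closed under complement [12, 19], a deterministic logspace computation with an NL oracle stays within NL.

We first make the input ordered. To do so, we renumber the vertices by their number of ancestors, breaking ties by their position in the input. This takes logarithmic space with a reachability oracle.

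We then enumerate all $\ell$-tests $T$. For each, we go through $v=1,\dots,n$ and obtain $f_T(v)$ from Lemma 5.4. We discard $T$ if the value $k+1$ occurs. Otherwise, we maintain the image of $w_{f_T}$ in the fixed monoid $M^k$, which tells us whether $T$ succeeds. We accept if some test does. Correctness follows from Theorem 4.2 and Proposition 5.3. ∎

## 6 Complexity for Fixed Monoids

We now fix a finite monoid $M$ instead of a language.

> **Sorting over a monoid,** $\mathrm{SORT}(M)$
> **Given:** A DAG with labels in $M$, and an element $m\in M$.
> **Question:** Is there a sort whose labels multiply to $m$?

This is the problem classified in [2], where it is phrased with a semiautomaton. There, vertices carry words, and the input lists pairs of an initial state and a set of final states that one sort must satisfy simultaneously. Whether it does so depends only on its image in the transition monoid. Conversely, one pair per state suffices to prescribe that image.

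**Theorem 6.1.** *Let $M$ be a finite monoid.*

1. *If $M$ is commutative, then $\mathrm{SORT}(M)$ is in deterministic logspace.*
2. *If $M\in\mathrm{DS}$ is not commutative, then $\mathrm{SORT}(M)$ is* NL*-complete.*
3. *If $M\notin\mathrm{DS}$, then $\mathrm{SORT}(M)$ is* NP*-complete, even on disjoint unions of paths.*

The new part is the upper bound in (2). For (3), we give a short derivation from the following result of [2]: $\mathrm{CTS}((ab)^*)$ is NP-hard, even on disjoint unions of paths.

*Proof.* In (1), all sorts have the same product, so we multiply the labels in input order.

For the upper bound in (2), apply Lemma 3.2 and Theorem 3.3 to the finitely many languages $\{w\in M^*\mid w\text{ evaluates to }m\}$. For the lower bound, fix $x,y\in M$ with $xy\ne yx$. Given a DAG and distinct vertices $u,v$, label $u$ by $x$, $v$ by $y$, and all other vertices by $1$. A sort with product $yx$ exists if and only if $v$ is not reachable from $u$. Non-reachability in DAGs is NL-complete.

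In (3), membership in NP is clear. Take $s,t$ from Lemma 2.1(2), and define $\pi\colon\{a,b\}^*\to M$ by $\pi(a)=s$ and $\pi(b)=t$. Since $st$ is idempotent,
$$\pi((ab)^n)=st\quad\text{for all }n\ge1. \tag{6.1}$$
Conversely, if $\pi(w)=st$, then $\pi(bw)=tst=t\notin Mt^2M$. So $bw$ has no factor $bb$, and we obtain:
$$\text{if }\pi(w)=st,\text{ then every }b\text{ in }w\text{ directly follows an }a. \tag{6.2}$$

Consider an instance of $\mathrm{CTS}((ab)^*)$. We may assume that it has $n\ge1$ vertices of each label, as the other cases are trivial. By (6.1) and (6.2), a sort spells $(ab)^n$ if and only if its image under $\pi$ is $st$. So relabeling by $\pi$ and choosing the target $st$ is a reduction. ∎

## 7 Closure under Commutations

We apply the block decomposition to the DAGs $G_w$ of Example (b).

**Theorem 7.1.** *If $K$ is tolerant and $\theta$ is a semi-commutation, then $\theta^*(K)$ is effectively regular, and it is again tolerant. In particular, the closure of a group language under any partial commutation is regular.*

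As a consequence, one pass over an execution with constant memory suffices to decide whether some trace-equivalent execution lies in $K$. At the level of monoids, the hypothesis cannot be weakened.

**Theorem 7.2.** *For a finite monoid $M$, the following are equivalent.*

1. *$M\in\mathrm{DS}$.*
2. *Every language recognized by $M$ has a bound $k$ on the number of blocks as in Theorem 4.2.*
3. *Every language recognized by $M$ has a regular closure under every semi-commutation.*
4. *Every language recognized by $M$ has a regular closure under every partial commutation.*

The link to sorting is the following well-known observation.

**Lemma 7.3.** *A word $w'$ rewrites to $w$ under $\theta$ if and only if some sort of $G_w$ spells $w'$.*

*Proof.* Let $w=a_1\cdots a_n$. A sort of $G_w$ other than $1\cdots n$ has a factor $j\,i$ with $i<j$. Then $(i,j)$ is not an edge, so $(a_j,a_i)\in\theta$. Swapping the two vertices is thus a rewriting step, and it yields a sort with fewer inversions. By induction, we reach $w$.

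For the converse, we follow a derivation backwards from $w$, which is spelled by $1\cdots n$. Suppose a sort spells $xbay$ with $(a,b)\in\theta$. By the definition of $G_w$, there is no edge from the displayed $b$ to the displayed $a$. Swapping these vertices gives a sort that spells $xaby$. ∎

*Proof of Theorem 7.1.* Take $k$ from Theorem 4.2. Let $H$ be the set of words over $A\times[k]$ in which no letter $(a,i)$ occurs before a letter $(b,j)$ with $i>j$ and $(b,a)\notin\theta$. This language is regular, since an automaton can remember the set of letters it has seen.

A function $f\colon[|w|]\to[k]$ is a level map of $G_w$ if and only if $w_f\in H$. Let $\rho$ be the morphism that erases the levels. Lemma 7.3 and Theorem 4.2 give
$$\theta^*(K)=\rho\bigl(H\cap K^{(k)}\bigr). \tag{7.1}$$
The right-hand side is effectively regular.

The language $H$ is tolerant. To see this, take an exponent $\omega\ge2$ and let $\mathrm{alph}(z)\subseteq\mathrm{alph}(u)$. Whenever one letter occurs before another in $p(u^\omega zu^\omega)^\omega q$, the same two letters occur in this order in $pu^\omega q$. By Lemmas 5.1 and 3.2, the right-hand side of (7.1) is tolerant as well. ∎

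*Proof of Theorem 7.2.* Lemma 3.2 and Theorem 4.2 show that (1) implies (2). Equation (7.1) used nothing about $K$ except its regularity and the bound on the blocks, so (2) implies (3). Statement (4) is a special case of (3).

Finally, let $M\notin\mathrm{DS}$, and take $\pi,s,t$ as in the proof of Theorem 6.1. Let $K=\pi^{-1}(st)$ and $\theta=\{(a,b),(b,a)\}$. By (6.1), $\theta^*(K)$ contains $a^nb^n$ for all $n\ge1$. By (6.2), it contains no $a^mb^n$ with $m<n$. The pumping lemma shows that $\theta^*(K)$ is not regular, so (4) fails. ∎

## 8 Conclusion

For tolerant languages, a topological sort can be assumed to consist of a constant number of blocks, and these can be recovered from a test of logarithmic size. This puts constrained topological sorting in NL for all monoids in DS, completes the classification for fixed monoids, and shows that closures under semi-commutations are regular for the same monoids.

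Amarilli and Paperman also conjecture a dichotomy for each individual regular language. We do not settle that conjecture. Tolerance is not necessary for tractability there: over $A=\{a,b\}$, the language $(ab)^*\cup A^*aaA^*$ has its CTS problem in NL [2], but it violates Definition 3.1 for $u=ab$ and $z=b$.

Our constants are Ramsey numbers, and $\ell$ enters the degree of the polynomial running time. It would be interesting to know how many blocks are really needed for a given group.

## A Proofs for Section 2

We use three textbook facts about a $\mathcal J$-class $J$ of a finite monoid [1].

- If $x,y\in J$ and $x\in yM$, then $y\in xM$.
- For $x,y\in J$, there is $t\in J$ with $Mt=Mx$ and $tM=yM$.
- If $J$ is regular, then for each $t\in J$ there is $s\in M$ with $tst=t$.

*Proof of Lemma 2.1.* (1) Let $J$ be the class of $e$, which is closed under multiplication. Suppose $e=\alpha x\beta$ and $y\in J$. Since $e=\alpha(x\beta e)$, we have $x\beta e\in J$, and hence $yx\beta e\in J$. The inclusions $Myx\beta eM\subseteq MyxM\subseteq MyM$ then force $yx\in J$.

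Applying this to the factors of $h$ one by one gives $eh\in J$. So the idempotent $g=(ehe)^\omega$ lies in $J$. As $g\in eM$, the first fact gives $e\in gM$, and therefore $ge=e$. But $ge=g$ by the definition of $g$.

(2) Let $J$ be a regular class with $x,y\in J$ and $xy\notin J$. Take $t$ from the second fact and $s$ from the third. Then $Mt^2M=MxyM$, so $t^2\notin J$. This means $t\notin Mt^2M$. ∎

## B Proofs for Section 3

*Proof of Lemma 3.2.* Let $\pi\colon A^*\to M$ recognize $K$. The condition of Definition 3.1 depends only on $\pi(p)$, $\pi(q)$, and the pairs $(\pi(u),\mathrm{alph}(u))$ and $(\pi(z),\mathrm{alph}(z))$. These range over computable finite sets, so tolerance is decidable.

If $M\in\mathrm{DS}$, put $e=\pi(u^\omega)$. Each letter $a$ of $z$ occurs in $u$, so $e\in M\pi(a)M$. Lemma 2.1(1) gives $\pi((u^\omega zu^\omega)^\omega)=e$. Hence $K$ is tolerant.

For the closure properties, let $\omega$ be a common exponent of all languages involved. We may then replace $u^\omega$ by $u^{c\omega}$ for any $c\ge1$, and conversely, without affecting membership. Union and intersection are immediate.

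For concatenation, let $pu^\omega q\in K_1K_2$. Then $pu^\omega u^\omega q=w_1w_2$ with $w_1\in K_1$ and $w_2\in K_2$. One of the two displayed copies of $u^\omega$ lies entirely in $w_1$ or entirely in $w_2$. We apply tolerance to this copy. The other copy is then adjacent to a factor $u^\omega$ and can be removed. Thus $p(u^\omega zu^\omega)^\omega q\in K_1K_2$.

Finally, let $\rho$ be a letter-to-letter morphism, let $K$ be tolerant and recognized by $\pi$, and let $pu^\omega q\in\rho(K)$. For every $R\ge1$, we have $pu^{R\omega}q\in\rho(K)$. So $K$ contains a word $p'y_1\cdots y_Rq'$ with $\rho(p')=p$, $\rho(q')=q$, and $\rho(y_r)=u^\omega$ for all $r$. For large $R$, Ramsey's theorem yields $i<j$ such that $y=y_{i+1}\cdots y_j$ has an idempotent image under $\pi$. We may therefore replace $y$ by $y^\omega$ and stay in $K$.

Every letter of $z$ has a preimage in $\mathrm{alph}(y)$. Hence $z=\rho(z')$ for some $z'$ with $\mathrm{alph}(z')\subseteq\mathrm{alph}(y)$. By tolerance, we may further replace $y^\omega$ by $(y^\omega z'y^\omega)^\omega$. Applying $\rho$ and writing $c=(j-i)\omega$, we obtain
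$$p\,u^{i\omega}\,(u^{c\omega}z\,u^{c\omega})^\omega\,u^{(R-j)\omega}\,q\in\rho(K).$$
Collapsing the powers of $u^\omega$ gives $p(u^\omega zu^\omega)^\omega q\in\rho(K)$. ∎
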